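\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Mass and radius bounds for strange stars\\ in the scale-dependent scenario}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study strange quark stars in scale-dependent gravity for an arbitrary running
Newton coupling $G(r)$. First, we derive bounds that do not depend on the running. In
the MIT bag model with $B=60~\mathrm{MeV/fm^3}$ they read $M<2.94\,M_\odot$,
$R<14.2$~km and $M/R<0.386$. Next, we prove that every star with non-constant
$G\ge G_{\min}$ is strictly lighter and smaller than some star of General Relativity
enlarged by the factor $1/G_{\min}$. This factor is optimal to first order in
$1-G_{\min}$. Finally, we construct the solutions selected by the null energy
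condition, and show that their pressure diverges logarithmically at the centre. If $G$
decreases outwards they stay below the maximum mass and radius of General Relativity,
whereas if it increases slowly outwards some of them exceed these values.
\end{abstract}

\section{Introduction}

General Relativity (GR) describes gravity accurately wherever it has been tested, but it
is expected to receive quantum corrections. In several approaches to quantum gravity
these corrections make the couplings of the effective action depend on a scale
\cite{Reuter,RW}. The scale-dependent (SD) scenario implements this idea by letting
Newton's coupling vary with position, and it was first applied to black holes
\cite{KRR,RK}.

Panotopoulos, Rinc\'on and Lopes \cite{PRL1} extended it to stars. They fixed $G(r)$ by
a null energy condition and computed four SD strange stars numerically. They concluded
that the running makes such stars lighter, smaller and less compact, whatever the sign of
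$G_1=(dG/dr)(0)$. Their later study of anisotropic stars with a prescribed density
profile found slightly larger masses for a decreasing coupling than for an increasing one
\cite{PRL2}. Bonanno, Casadio and Platania \cite{BCP} used different field equations,
with a density-dependent coupling, and obtained lighter polytropic stars and a modified
Buchdahl limit. The masses in these works refer to particular runnings. To our knowledge
it has not been determined what an arbitrary running can do to the maximum mass.

In the present work we address this question analytically, for linear
equations-of-state. Theorem~\ref{T1} bounds the mass, radius and compactness uniformly
over all runnings. Theorem~\ref{T2} compares an arbitrary SD star with the stars of GR.
Neither theorem assumes that the running is weak or monotone, or that it obeys a
particular closure. Theorem~\ref{T3} constructs interior solutions, and shows that the
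``lighter and smaller'' conclusion of \cite{PRL1} holds for one sign of $G_1$ and fails
for the other.

Several of our tools are classical. The conformal change of metric is Dicke's
\cite{Dicke}, and it was used for Buchdahl-type bounds in scalar-tensor theories in
\cite{TKW}. The variable $H$ below and the use of barriers go back to Bondi \cite{Bondi},
and were developed by Karageorgis and Stalker \cite{KS}. Lemma~\ref{L1} adapts the
sweeping method for elliptic equations \cite{Sattinger}. Within GR, bounding the mass by
an extremal equation-of-state is the problem of Rhoades and Ruffini \cite{RR}; see
\cite{Causal} for a recent treatment. The difficulty specific to the SD scenario is that
the gradient of $G$ produces an anisotropic stress, and also lowers the effective density
at a given radial pressure.

The paper proceeds as follows. Section~2 recalls the field equations. Section~3 derives
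the structure equations and proves the three theorems, and Section~4 contains our
conclusions. The signature is $(-,+,+,+)$, and the speed of light and the classical
Newton constant equal one.

\section{Scale-dependent gravity}

With a vanishing cosmological constant the field equations are \cite{RK,PRL1}
\begin{equation}\label{field}
\mathcal G_{\mu\nu}=8\pi G\,T_{\mu\nu}-\Delta t_{\mu\nu},\qquad
\Delta t_{\mu\nu}=G\,(g_{\mu\nu}\Box-\nabla_\mu\nabla_\nu)\,G^{-1},
\end{equation}
where $\mathcal G_{\mu\nu}$ is the Einstein tensor and
$T^\mu_\nu=\mathrm{diag}(-\rho,p,p,p)$. We impose every component of \eqref{field}, and
we do not require $T_{\mu\nu}$ to be separately conserved.

These equations leave $G$ free. For the metric
$-e^{2\nu}dt^2+A\,dr^2+r^2d\Omega^2$, the closure adopted in \cite{PRL1} is that
$\Delta t_{\mu\nu}$ vanishes on radial null vectors. This second-order equation for $G$
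has the first integral
\begin{equation}\label{closure}
\frac{dG}{dr}=c\,G^2e^{\nu}\sqrt A ,
\end{equation}
with a constant $c$ of the same sign as $G_1$. We use \eqref{closure} only in
Section~\ref{sec:sol}.

Put $\hat g_{\mu\nu}=g_{\mu\nu}/G$ and $\psi=\ln G$. The conformal transformation law of
the Einstein tensor absorbs $\Delta t_{\mu\nu}$, and \eqref{field} becomes
\begin{equation}\label{hat}
\hat{\mathcal G}^\mu_\nu=8\pi G^2T^\mu_\nu
+\frac32\Big(\partial^\mu\psi\,\partial_\nu\psi
-\frac12\delta^\mu_\nu\,\partial^\alpha\psi\,\partial_\alpha\psi\Big).
\end{equation}
Here the index of $T$ is raised with $g$, and all others with $\hat g$. Only first
derivatives of $G$ appear in \eqref{hat}, so we use this form when $G$ is merely
piecewise $C^1$.

\section{Hydrostatic equilibrium of relativistic stars}

\subsection{Structure equations}

We write
\begin{equation}
\hat g=-N^2dt^2+\frac{ds^2}{y^2}+s^2d\Omega^2,\qquad y^2=1-\frac{2m}{s},
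\end{equation}
so that $s=r/\sqrt G$ and $N=e^\nu/\sqrt G$. A prime denotes $d/ds$. The source in
\eqref{hat} has density $\varepsilon$, radial pressure $P$ and tangential pressure $P-2X$,
where
\begin{equation}
X=\frac{3y^2G'^2}{32\pi G^2}=\frac{3\,(dG/dr)^2}{32\pi GA},\qquad
\varepsilon=G^2\rho+X,\qquad P=G^2p+X .
\end{equation}
The full set of field equations is therefore equivalent to
\begin{equation}\label{tov}
m'=4\pi s^2\varepsilon,\qquad
\frac{N'}{N}=\frac{m+4\pi s^3P}{s^2y^2},\qquad
P'=-(\varepsilon+P)\frac{N'}{N}-\frac{4X}{s}.
\end{equation}
The use of $s$ as a coordinate is no restriction where $P\ge0$. In terms of the proper
distance $l$ of $\hat g$, the radial equation reads
$s_l^2+2ss_lN_l/N=1+8\pi s^2P$, which forbids $s_l=0$.

Outside the star $G=1$ and the metric is Schwarzschild's. By the junction conditions
\cite{Israel} for \eqref{hat}, there is no surface layer precisely when
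\begin{equation}\label{match}
G(R)=1,\qquad m(R)=M,\qquad N(R)=y(R),\qquad P(R)=0 .
\end{equation}
Since $s=r$ at the surface, $R$ and $M$ are the physical radius and mass. If $G'(R)=0$,
the last condition is the familiar $p(R)=0$. Otherwise it gives $p(R)=-X(R)$, a surface
pressure that is negative and quadratic in $G'(R)$.

\subsection{Equation-of-state}

We assume
\begin{equation}\label{eos}
\rho=\rho_0+np,\qquad \rho_0>0,\qquad 1\le n\le5 .
\end{equation}
The squared speed of sound is $1/n$. The simplest MIT bag model \cite{bag} has $n=3$ and
$\rho_0=4B$, and \eqref{eos} also includes the usual linear fits to more detailed models
of quark matter \cite{Zdunik}. It gives
\begin{equation}\label{eps}
\varepsilon=nP+\rho_0G^2-(n-1)X .
\end{equation}

By a \emph{star} we mean a solution of \eqref{tov}--\eqref{eps} on $(0,R]$, with $y>0$,
such that
\begin{itemize}
\item $G$ is positive and $C^1$ on $[0,R]$;
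\item $m\to0$ and $N$ has a positive limit as $s\to0$;
\item $\rho+p\ge0$ and $P>0$ for $0<s<R$.
\end{itemize}
The condition $P>0$ holds in particular when $p>0$. We write $G_{\min}\le1$ for the
minimum of $G$.

The inequality $\rho+p\ge0$ implies $\rho>0$. Hence $m>0$, $y<1$, $N$ increases and $X$
is bounded. From
\[
(N^{n+1}P)'=-N^nN'\big[\rho_0G^2-(n-1)X\big]-4N^{n+1}X/s
\]
we obtain
\begin{equation}\label{centre}
P,\ \varepsilon=O(|\ln s|)\qquad (s\to0).
\end{equation}

We introduce
\[
u=\frac ms,\qquad v=4\pi s^2P,\qquad w=4\pi\rho_0G^2s^2,\qquad \chi=\frac{sG'}{G}.
\]
Since $P'\le-4X/s$, an integration by parts gives
$\int_0^s\sigma^2P\,d\sigma\ge\frac13s^3P+\frac43\int_0^s\sigma^2X\,d\sigma$.
Together with \eqref{eps}, this yields
\begin{equation}\label{virial}
3u\ge nv+4\pi\rho_0G_{\min}^2s^2 .
\end{equation}

Our main variables are
\begin{equation}
H=\frac{1-u+v}{y},\qquad Z=y+\beta H,\qquad \beta=\frac{n-1}{4}.
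\end{equation}
They satisfy
\begin{equation}\label{v}
v=Hy-\tfrac12(1+y^2),\qquad u+v=y(H-y),
\end{equation}
so $H>1$ throughout a star. Let a dot denote $s\,d/ds$. Using
$4\pi s^2X=\frac38y^2\chi^2$, the equations \eqref{tov} give
\begin{align}
y\dot y&=u-nv-w+\tfrac32\beta y^2\chi^2,\label{ydot}\\
y\dot H&=2v-(H-y)^2-\tfrac32y^2\chi^2 .\label{Hdot}
\end{align}
The value of $\beta$ is chosen so that the gradient of $G$ cancels in $\dot Z$. By
\eqref{v}, $u-v=1-Hy$ and $2v+(H-y)^2=H^2-1$. We therefore arrive at
\begin{equation}\label{HZ}
\dot H=F-\tfrac32y\chi^2,\qquad \dot Z=\frac{1+\beta-HZ-w}{y},\qquad
F=4H-2y-\frac{1+H^2}{y}.
\end{equation}
For $y<1<H$, both $F$ and $v$ increase strictly with $y$ at fixed $H$, because
\begin{equation}\label{mono}
\partial_yF=\frac{1+H^2-2y^2}{y^2}>0,\qquad \partial_yv=H-y>0 .
\end{equation}

\subsection{Bounds valid for every running}

\begin{theorem}\label{T1}
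Every star satisfies, for $0<s\le R$,
\begin{equation}\label{bar}
w<3(1-y)-n(H-1),\qquad H\le H_n:=1+\frac{18}{2n^2+12n+9}.
\end{equation}
In particular, with $y_R=\sqrt{1-2M/R}$,
\begin{equation}\label{MR}
4\pi\rho_0R^2<\frac{(1-y_R)\,[(n+6)y_R-n]}{2y_R}\le n+3-\sqrt{n(n+6)} .
\end{equation}
In the bag model,
\begin{equation}\label{bagb}
16\pi BR^2<6-3\sqrt3,\qquad \frac MR\le\frac{36\sqrt2-32}{49},\qquad
16\pi BM^2<\frac{3}{40}.
\end{equation}
\end{theorem}

\begin{proof}
Put $\eta=H-1$ and $\zeta=1-y$. Then $u=\zeta-\zeta^2/2$, $v=\eta y-\zeta^2/2$ and
\begin{equation}\label{eta}
y\dot\eta=2\eta-\eta^2-4\eta\zeta-2\zeta^2-\tfrac32(y\chi)^2 .
\end{equation}
Let $\Lambda=3\zeta-n\eta-w$. From \eqref{ydot}, \eqref{Hdot} and $\dot w=2w(1+\chi)$ we
find
\[
y\dot\Lambda=-\Lambda+2w\zeta+n\eta(\eta+\zeta)+\frac{n+3}{2}\zeta^2
+\frac{3(n+3)}{8}(y\chi)^2-2w\,y\chi .
\]
The sum of the last two terms is at least $-8w^2/(3n+9)\ge-2w^2/3$. Moreover
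$2w\zeta-\frac23w^2=\frac23w(\Lambda+n\eta)$. Hence
\[
y\dot\Lambda>-\big(1-\tfrac23w\big)\Lambda .
\]
If $\Lambda(s_1)\le0$, an integrating factor shows that $\Lambda<0$ on $(0,s_1)$. Near
the centre $w$ is small, so $\Lambda$ is negative and increasing there. This contradicts
$\Lambda\to0$, which follows from \eqref{centre}. Thus $\Lambda>0$.

Inserting $\zeta>n\eta/3$ in \eqref{eta} gives
$y\dot\eta\le2\eta-(1+\frac43n+\frac29n^2)\eta^2$. Since $\eta\to0$ at the centre, we
obtain $H\le H_n$.

The condition $v\ge0$ reads $\eta\ge\zeta^2/(2y)$, with equality at the surface. This
gives \eqref{MR}, and also $w<n+3-\sqrt{n(n+6)}$ throughout the star. For $n=3$ we have
$H_3=9/7$, hence $y_R\ge(9-4\sqrt2)/7$. The first two bounds in \eqref{bagb} follow.

For the last bound let $n=3$ and $\Gamma=\eta+2w/9$. We maximize $y\dot\Gamma$ over
$y\chi$, and then use $\zeta>\eta+w/3$:
\[
y\dot\Gamma\le2\eta-\eta^2-4\eta\zeta-2\zeta^2+\tfrac49w(1-\zeta)+\tfrac{8}{243}w^2
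\le2\Gamma-7\Gamma^2+\tfrac{2}{243}w^2 .
\]
As $w<0.81$, the right side is negative for $\Gamma\ge0.29$. Thus $\Gamma\le0.29$. At the
surface, where $\eta=\zeta^2/(2y)$ and $d\eta/d\zeta=u/y^2$, we conclude that
\[
16\pi BM^2=u^2w\le\min\big\{3u^2(\zeta-\eta),\ \tfrac92u^2(0.29-\eta)\big\}.
\]
The first entry increases with $\zeta$ for $\zeta\le0.38$. The logarithmic derivative of
the second is $2y/u-u/[y^2(0.29-\eta)]$, which decreases with $\zeta$ and is already
negative at $\zeta=0.38$. At that point $u=0.3078$ and $\eta=0.1444/1.24$, and both
entries are below $0.075$.
\end{proof}

For $B=60~\mathrm{MeV/fm^3}$ one has $(16\pi B)^{-1/2}=15.83$~km, and \eqref{bagb} gives
\begin{equation}
R<14.2~\mathrm{km},\qquad M/R<0.386,\qquad M<2.94\,M_\odot .
\end{equation}
For comparison, the GR maximum mass is about $1.96\,M_\odot$ \cite{Witten,HZS}. Even a
coupling that is almost switched off in the core cannot produce an arbitrarily heavy
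star, because the gradient of $G$ gravitates. We do not claim that the constants in
\eqref{bagb} are optimal.

\subsection{Comparison with General Relativity}

For $G\equiv1$, each central pressure $q>0$ determines a unique regular solution
\cite{RS}. Its radius is finite because $\rho\ge\rho_0$. We call these solutions GR
stars, and denote by $M_*$ and $R_*$ the suprema of their masses and radii. Both are
finite by Theorem~\ref{T1}. The equations \eqref{tov} and \eqref{eps} are invariant under
\begin{equation}\label{scale}
(G,s,m,P,X)\mapsto(\lambda G,\ s/\lambda,\ m/\lambda,\ \lambda^2P,\ \lambda^2X).
\end{equation}
Hence replacing $\rho_0$ by $\lambda^2\rho_0$ divides all GR masses and radii by
$\lambda$.

\begin{theorem}\label{T2}
For every star with non-constant $G$ there is a GR star with the same equation-of-state
whose mass and radius satisfy
\begin{equation}
M<\frac{M_{\rm GR}}{G_{\min}},\qquad R<\frac{R_{\rm GR}}{G_{\min}} .
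\end{equation}
In particular, $M<M_*/G_{\min}$ and $R<R_*/G_{\min}$.
\end{theorem}

The GR mass is not a monotone function of $q$, so one cannot simply compare stars of equal
central pressure. We shall instead choose a new comparison star at each radius.

Fix a surface density $\bar\rho>0$, and mark the quantities of the corresponding GR stars
with a bar. We extend each of them beyond its radius $\bar R(q)$ by the Schwarzschild
solution, and let $q=0$ stand for flat space. Then $\bar H(s,q)$ and $\bar Z(s,q)$ are
continuous in $(s,q,\bar\rho)$, and smooth for $s<\bar R(q)$. The equation
$\dot{\bar H}=F$ holds for all $s$. So does $\bar H\le H_n$, since $\bar H$ decreases in
the exterior. In the interior, $\dot{\bar Z}=E(s,\bar H,\bar Z)$ with
\begin{equation}
E(s,H,Z)=\frac{1+\beta-HZ-4\pi\bar\rho s^2}{Z-\beta H}.
\end{equation}
When $(q+\bar\rho)s^2$ is small, the interior solution has the expansion
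\begin{equation}\label{exp}
\bar H=1+4\pi qs^2+\dots,\qquad
\bar Z=1+\beta-\frac{4\pi}{3}\big[\bar\rho+(1+\beta)q\big]s^2+\dots
\end{equation}
The errors are $O((q+\bar\rho)^2s^4)$, and the expansion may be differentiated in $q$.

\begin{lemma}\label{L1}
Let $0<s_1<\bar R(q)$. One of the following holds.
\begin{itemize}
\item[(i)] $\bar H(s,q')<\bar H(s,q)$ for all $q'<q$ and $0<s\le s_1$. In this case
$\partial_q\bar H\ge0$ and $\partial_q\bar Z<0$ on $(0,s_1]$.
\item[(ii)] There is $q'<q$ with $\bar H(s_1,q')=\bar H(s_1,q)$ and
$\bar Z(s_1,q')>\bar Z(s_1,q)$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $f=(\bar H-1)/s^2=4\pi\bar P/\bar y+(1-\bar y)^2/(2\bar ys^2)$ is continuous
on $[0,s_1]\times[0,q]$. It satisfies $f(0,q')=4\pi q'$ and $f(s,0)=0<f(s,q)$.

Suppose that the first assertion in (i) fails. Let $q'\in(0,q)$ be the least value for
which $f(\cdot,q')$ meets $f(\cdot,q)$. Then $f(\cdot,q')\le f(\cdot,q)$, with equality
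at some $s_2>0$. The two values of $\bar y$ at $s_2$ must differ. Otherwise the two
solutions would have the same positive pressure and the same mass there, and would
coincide. By \eqref{mono} the slopes of the two functions $\bar H$ then differ too, so
$s_2=s_1$. At this endpoint the solution $q'$ has the larger slope, hence the larger
$\bar y$. This is (ii).

Suppose that the first assertion in (i) holds. Then $\partial_q\bar H\ge0$. The
inequality $v\ge0$ gives $Z\ge y+\beta(1+y^2)/(2y)\ge\sqrt{\beta(2+\beta)}$, and so
\[
\partial_HE=\frac{\beta(1+\beta-4\pi\bar\rho s^2)-Z^2}{y^2}<0 .
\]
Thus $z=\partial_q\bar Z$ satisfies $\dot z\le(\partial_ZE)\,z$. By \eqref{exp} it is
negative near the centre, and it therefore remains negative.
\end{proof}

\begin{lemma}\label{L2}
Fix $s_0>0$ and an upper bound for $\bar\rho$. The values of $q$ for which
$s_0<\bar R(q)$ and (i) holds on $(0,s_0]$ form a bounded set.
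\end{lemma}

\begin{proof}
Suppose that such values $q_j$ tend to infinity. Rescale $s$ by $\sqrt{q_j}$. The
solutions and their $q$-derivatives then converge on compact intervals to the regular
solution with $\rho=np$ and unit central pressure, which exists for all $s$ \cite{RS}.

For $\rho=np$ the solutions depend only on $qs^2$. Hence (i) implies that, in the limit,
$H$ is non-decreasing and $Z$ is non-increasing in $s$. The bounds $H\le H_n$ and $v\ge0$
keep $y$ away from zero. The orbit therefore converges to an equilibrium, with $H>1$, of
\[
\dot u=nv-u,\qquad \dot v=v\Big[2-\frac{(n+1)(u+v)}{1-2u}\Big].
\]
The only such equilibrium is $v=2/(n^2+6n+1)$, $u=nv$. Its linearization has trace
$-(n+3)/(n+1)$ and determinant $2(n^2+6n+1)/(n+1)^2$. The discriminant
$(1-42n-7n^2)/(n+1)^2$ is negative, so this is a focus, as is familiar from the
mass-radius spiral \cite{Makino}. The orbit winds around it, which contradicts the
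monotonicity of $H$.
\end{proof}

We call a pair $(H,Z)$ \emph{admissible} if $y=Z-\beta H$ lies in $(0,1)$ and the value
of $v$ given by \eqref{v} is positive. We say that it is \emph{dominated at $s$} if
$\bar H(s,q)\ge H$ and $\bar Z(s,q)\ge Z$ for some $q$.

\begin{lemma}\label{L3}
Let an admissible pair be dominated at $s$, and let $q$ be the least central pressure that
dominates it. Then $s<\bar R(q)$, alternative (i) holds on $(0,s]$, and
$\bar H(s,q)=H$.
\end{lemma}

\begin{proof}
We have $q>0$ because $H>1$. We first show that $\bar v>0$, that is, $s<\bar R(q)$.

If $\bar H=H$, then $\bar y\ge y$, and $\bar v\ge v>0$ by \eqref{mono}. If $\bar H>H$,
the minimality of $q$ forces $\bar Z=Z$. For $\beta=0$ this gives $\bar y=y$ and
$\bar v>v$. For $\beta>0$ it gives $\bar y<y$, and at fixed $Z$ we have
\[
\beta v=Zy-(1+\beta/2)y^2-\beta/2 .
\]
The product of the roots of this concave quadratic is $\beta/(2+\beta)$. If $\bar v=0$,
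then $\bar y$ is the smaller root, since $v>0$ and $y>\bar y$. Hence
$\bar y^2\le\beta/(2+\beta)$. With $\ell=(n+3)^2$, the relation
$\bar H=(1+\bar y^2)/(2\bar y)$ then gives $1-\bar H^{-2}\ge16/\ell$. On the other hand,
$H_n=(2\ell+9)/(2\ell-9)$, so
\[
1-\bar H^{-2}\le\frac{72\,\ell}{(2\ell+9)^2}<\frac{16}{\ell}.
\]
The last inequality is equivalent to $(6\sqrt2-8)\ell<36$, which holds for $n\le5$. This
contradiction proves $\bar v>0$.

Alternative (ii) of Lemma~\ref{L1} would give a smaller dominating pressure. Thus (i)
holds and $\partial_q\bar Z(s,q)<0$. If $\bar H>H$, a slightly smaller $q$ would again
dominate. Hence $\bar H=H$.
\end{proof}

By Lemmas~\ref{L2} and \ref{L3}, the least dominating pressure stays bounded when $s$ is
bounded away from zero. Consequently, domination of admissible pairs is preserved under
limits in $(s,H,Z,\bar\rho)$ with $s>0$ and $\bar\rho>0$.

\begin{lemma}\label{L4}
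Let $(H,Z)$ be a $C^1$ curve of admissible pairs on $[s_0,s_1]$, with $\dot H\le F$ and
$\dot Z\le E$. If it is dominated at $s_0$, it is dominated at $s_1$.
\end{lemma}

\begin{proof}
Assume first that both inequalities are strict. The set of radii at which the curve is
dominated is closed. At such a radius, take the least dominating $q$. Then $\bar H=H$ and
$\bar y\ge y$, so \eqref{mono} gives $\dot{\bar H}>\dot H$. Also, either $\bar Z>Z$, or
$\bar Z=Z$ and $\dot{\bar Z}=E>\dot Z$. The same $q$ therefore dominates the curve a
little further out, and the claim follows.

In general, apply this argument to $(H-\theta,Z-\theta)$ with $\theta=\theta_0(s/s_0)^K$.
If $K$ exceeds the Lipschitz constants of $F$ and $E$ near the curve and $\theta_0>0$ is
small, the new curve is admissible and satisfies strict inequalities. Then let
$\theta_0\to0$.
\end{proof}

To convert domination into a statement about masses, put
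\begin{equation}
y_0(H)=H-\sqrt{H^2-1},\qquad \mu(s,H)=\frac s2\big(1-y_0(H)^2\big).
\end{equation}
At the surface of a star, $\mu=M$. The function $\mu$ increases with $H$, and it is
constant along the Schwarzschild solutions, which obey $\dot H=F(H,y_0)$. Inside a GR
star $\bar y>y_0$, so $\dot{\bar H}>F(\bar H,y_0)$ and $\mu$ increases strictly. Hence
\begin{equation}\label{mu}
\mu\big(s,\bar H(s,q)\big)<\bar M(q)\qquad\text{for } s<\bar R(q).
\end{equation}

\begin{lemma}\label{L5}
Consider a star with $\rho_0G^2\ge\bar\rho$ whose pair $(H,Z)$ is dominated at some
$s_1<R$. Suppose that either $\rho_0G^2>\bar\rho$ somewhere on $[s_1,R]$, or
$(H,Z+\theta_0)$ is dominated at $s_1$ for some $\theta_0>0$. Then $R<\bar R(q)$ and
$M<\bar M(q)$ for some $q$.
\end{lemma}

\begin{proof}
By \eqref{HZ}, $\dot Z=E-b$ with $b=(w-4\pi\bar\rho s^2)/y\ge0$. Let $K$ be a Lipschitz
constant of $E$ near the curve on $[s_1,R]$, and solve
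\[
\dot\theta=-K\theta+\theta_1b,\qquad\theta(s_1)=\theta_0 .
\]
Here $\theta_1>0$ is small, and $\theta_0$ is zero in the first case and small and
positive in the second. In both cases $\theta\ge0$ and $\theta(R)>0$.

By \eqref{mono}, the curve $(H,Z+\theta)$ is admissible on all of $[s_1,R]$, including
the surface, and it satisfies the inequalities of Lemma~\ref{L4}. It is therefore
dominated at $R$. Lemma~\ref{L3} provides $q$ with $R<\bar R(q)$ and $\bar H(R,q)=H(R)$.
Finally, \eqref{mu} gives $M<\bar M(q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
First take $\bar\rho<\rho_0G_{\min}^2$, and choose $\theta>0$ with
$(1+\beta)\theta<\rho_0G_{\min}^2-\bar\rho$. For small $s$, let $q=P(s)+\theta$. By
\eqref{centre}, $q=O(|\ln s|)$, so $s<\bar R(q)$ and \eqref{exp} applies. Also
\[
H=1+v+o(s^2),\qquad Z=1+\beta-u+\beta v+o(s^2).
\]
Using \eqref{virial} and $n-3\beta=1+\beta$, we obtain
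\[
\bar H-H=4\pi\theta s^2+o(s^2),\qquad
\bar Z-Z\ge\frac{4\pi}{3}\big[\rho_0G_{\min}^2-\bar\rho-(1+\beta)\theta\big]s^2+o(s^2).
\]
The star is thus dominated at all small radii. By \eqref{HZ} and Lemma~\ref{L4}, it is
dominated at every $s<R$.

This property passes to the limit $\bar\rho=\rho_0G_{\min}^2$. Since $G$ is not constant,
the first case of Lemma~\ref{L5} applies for small $s_1$. The scaling \eqref{scale}
completes the proof.
\end{proof}

Theorems~\ref{T1} and \ref{T2} also hold for anisotropic matter in which the radial
pressure obeys \eqref{eos} and exceeds the tangential one by a bounded, continuous,
non-negative amount. The anisotropy adds non-positive terms to $P'$, $\dot H$ and
$\dot Z$, and leaves $\dot y$ unchanged. Every inequality used above is then preserved.

\subsection{Interior solutions and the sign of the running}\label{sec:sol}

We now set $\bar\rho=\rho_0$.

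\begin{lemma}\label{L6}
The suprema $M_*$ and $R_*$ are attained. In any GR star that attains one of them,
$\partial_q\bar H\ge0$ throughout the interior.
\end{lemma}

\begin{proof}
Take a maximizing sequence for either quantity. In its $j$-th star, choose an interior
radius $s_j$ at which $s_j$ and $\mu$ are within $1/j$ of the radius and the mass. The
$s_j$ stay away from zero. The star dominates its own pair at $s_j$, and we replace it by
the least dominating star. By Lemma~\ref{L3} and \eqref{mu}, the new sequence is still
maximizing. By Lemma~\ref{L2}, its central pressures are bounded. A limit point gives the
maximum.

If alternative (ii) held at some radius of a maximizer, the second case of
Lemma~\ref{L5} would give a GR star that is both heavier and larger. Hence (i) holds at
every interior radius.
\end{proof}

For such a maximizer we define the average
\begin{equation}\label{avg}
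\langle h\rangle=\int_0^Rh\,N^{n+2}\,\partial_q\bar H\,ds\Big/
\int_0^RN^{n+2}\,\partial_q\bar H\,ds .
\end{equation}
The weight is non-negative by Lemma~\ref{L6}, and positive near the centre by
\eqref{exp}.

\begin{theorem}\label{T3}
\begin{itemize}
\item[(a)] Every GR star belongs to a family of stars obeying the closure
\eqref{closure}, defined for all small $|c|$.
\item[(b)] In every star obeying \eqref{closure} with $G_1\ne0$,
\begin{equation}\label{log}
p=\frac{3G_1^2}{8\pi G(0)^3}\,\ln\frac Rr+O(1)\qquad(r\to0).
\end{equation}
\item[(c)] If $G_1<0$, every such star is strictly lighter and smaller than some GR star.
For every sufficiently small $G_1>0$ there is such a star with $M>M_*$, and one with
$R>R_*$. More precisely, along the family through a GR star of maximum mass,
\begin{equation}\label{shift}
M=M_*\Big[1+c\,\Big\langle\int_s^R\frac Ny\,d\sigma\Big\rangle+O(c^2)\Big],
\end{equation}
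and the same formula holds for $R/R_*$ at a GR star of maximum radius.
\item[(d)] Without the closure, the supremum of the masses of stars with $G\ge1-\alpha$
is $M_*[1+\alpha+o(\alpha)]$ as $\alpha\downarrow0$. This remains true if $G$ is required
to be smooth, and constant near the centre and near the surface.
\end{itemize}
\end{theorem}

\begin{proof}
(a) In the present variables, \eqref{closure} reads
\begin{equation}\label{cl2}
yG'=cNG^3,\qquad\text{so that}\qquad X=\frac{3c^2}{32\pi}N^2G^4 .
\end{equation}
Normalize $N(0)=G(0)=1$ for the moment, fix a unit of length, and put
$X_0=3c^2/(32\pi)$. We seek a solution of the form
\[
m=s^{5/2}\phi_1,\qquad N=1+s\phi_2,\qquad G=1+s\phi_3,\qquad P=q-4X_0\ln s+\phi_4,
\]
with $\phi_i$ continuous on $[0,s_0]$. With $\Phi=(m+4\pi s^3P)/(s^2y^2)$, the equations
become
\begin{align*}
\phi_1&=s^{-5/2}\int_0^s4\pi\sigma^2\varepsilon\,d\sigma, &
\phi_2&=\frac1s\int_0^sN\Phi\,d\sigma,\\
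\phi_3&=\frac cs\int_0^s\frac{NG^3}{y}\,d\sigma, &
\phi_4&=-\int_0^s\Big[(\varepsilon+P)\Phi+4X_0\frac{N^2G^4-1}{\sigma}\Big]d\sigma .
\end{align*}
Let $|c|\le1/2$, let $q$ be bounded, and let $s_0$ be small. The right sides then map the
unit ball of the supremum norm into itself, with Lipschitz constant $O(s_0^{1/2})$. They
are smooth in $(\phi,q,c)$. There is therefore a unique fixed point, which is smooth in
$(q,c)$ and gives the GR solution at $c=0$.

Beyond $s_0$ the system is a regular ordinary differential equation. The GR pressure has
a simple zero at the surface, and this zero persists for small $|c|$. Up to it,
$G^2(\rho+p)=\rho_0G^2+(n+1)(P-X)>0$. Finally, the scaling \eqref{scale} and a constant
rescaling of $N$ enforce \eqref{match}. They multiply $c$ by a smooth positive factor, so
the new $c$ can be used as the parameter.

(b) By \eqref{centre}, $N'/N=O(s|\ln s|)$, and \eqref{cl2} gives $X=X(0)+O(s)$. The last
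equation in \eqref{tov} then yields $P=-4X(0)\ln s+O(1)$. Since
$X(0)=3G_1^2/(32\pi G(0))$ and $p=(P-X)/G^2$, this is \eqref{log}.

(c) If $G_1<0$, then $G$ decreases outwards by \eqref{cl2}. Thus $G_{\min}=1$, and
Theorem~\ref{T2} applies.

For the remaining assertions, let $\delta$ denote $\partial_c$ at $c=0$, and let a
subscript $q$ denote the derivative along the GR family. We have $\delta X=0$. With
$\Phi=N'/N$, the linearized equations are
\begin{align*}
\delta m'&=4\pi s^2(n\,\delta P+2\rho_0\,\delta G),\\
\delta P'&=-(\varepsilon+P)(\partial_m\Phi)\,\delta m
-\Big[(n+1)\Phi+\frac{4\pi s(\varepsilon+P)}{y^2}\Big]\delta P-2\rho_0\Phi\,\delta G .
\end{align*}
The pair $(m_q,P_q)$ solves the same system with $\delta G=0$. The Wronskian
$W=P_q\,\delta m-m_q\,\delta P$ vanishes at the centre. Using the identities
\[
\Big(\ln\frac Ny\Big)'=\frac{4\pi s(\varepsilon+P)}{y^2},\qquad
4\pi s^2P_q+\Phi\,m_q=y\,\partial_q\bar H ,
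\]
we obtain
\[
\big(N^{n+2}W/y\big)'=2\rho_0N^{n+2}\,\partial_q\bar H\;\delta G .
\]
At the surface, $\delta P=\rho_0\Phi\,\delta R$ and
$\delta m=\delta M-4\pi R^2\rho_0\,\delta R$, and the same relations hold for the
$q$-derivatives. Hence $W(R)=\rho_0\Phi\,(R_q\,\delta M-M_q\,\delta R)$, and
\begin{equation}\label{wr}
R_q\,\delta M-M_q\,\delta R=\frac{2R^2}{M\,y_R^{\,n-1}}
\int_0^RN^{n+2}\,\partial_q\bar H\;\delta G\,ds .
\end{equation}

The derivation also applies to the scaling \eqref{scale}, for which $\delta G=1$,
$\delta M=-M$ and $\delta R=-R$. At a maximizer the resulting integral is positive, so
$M_q$ and $R_q$ do not both vanish. Dividing \eqref{wr} by this special case gives
\begin{equation}\label{first}
\frac{\delta M}{M}=-\langle\delta G\rangle\quad\text{at maximum mass},\qquad
\frac{\delta R}{R}=-\langle\delta G\rangle\quad\text{at maximum radius}.
\end{equation}
By \eqref{cl2} and $G(R)=1$, we have $\delta G=-\int_s^RN\,d\sigma/y$, which is negative
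in the interior. This proves \eqref{shift}, with a strictly positive coefficient of $c$.

(d) The upper bound is Theorem~\ref{T2}. For the lower bound, start from a GR star of
maximum mass and prescribe $G=1-\alpha\gamma(s)$. Here $\gamma$ is smooth,
$0\le\gamma\le1$, $\gamma=1$ near the centre, and $\gamma=0$ near and beyond the surface.
The core is a rescaled GR solution, and continuous dependence gives a star for small
$\alpha$. Again $X=O(\alpha^2)$, so \eqref{first} gives
$M=M_*[1+\alpha\langle\gamma\rangle+O(\alpha^2)]$. The average $\langle\gamma\rangle$ can
be made arbitrarily close to one.
\end{proof}

For $n=3$ and small $|c|$, the stars in (a) satisfy all the energy conditions checked in
\cite{PRL1}. This follows from $\rho=3p+4B$ and $p\ge-X/G^2=O(c^2)$. Their central
divergence is integrable and carries no point mass.

Three points explain how Theorem~\ref{T3} relates to the numerical results of
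\cite{PRL1}. First, the GR star used there for comparison has central pressure $1.75B$,
while the four SD stars have central pressures between $0.44B$ and $1.288B$. That
comparison does not isolate the effect of the running.

Second, a finite central pressure is incompatible with $G_1\neq0$, by \eqref{log}. For
the value $|G_1|=2.5\times10^{-4}~\mathrm{km^{-1}}$ used there, the coefficient of the
logarithm is only about $10^{-4}B$. The divergence is therefore easy to miss numerically.

Third, in \cite{PRL1} the function $A$ is kept continuous at the surface while $dG/dr$
jumps. Since $y=[1-r(dG/dr)/(2G)]/\sqrt A$, this leaves a surface layer of energy density
$-(dG/dr)/(8\pi\sqrt A)$. Such a layer contributes a further term to the mass, whose
leading order is also odd in $G_1$. Our theorems concern stars without a layer.

\section{Conclusions}

We have bounded the masses and radii of static strange stars in the scale-dependent
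scenario, for an arbitrary running coupling and any linear equation-of-state with squared
sound speed between $1/5$ and $1$. A non-constant coupling that is nowhere weaker than
Newton's always gives a star lighter and smaller than some GR star. A coupling that is
weaker in the interior can raise the maximum mass. It does so by at most the factor
$1/G_{\min}$, which is optimal to first order, and in the bag model never beyond
$2.94\,M_\odot\,(60~\mathrm{MeV\,fm^{-3}}/B)^{1/2}$.

With the null energy closure, solutions exist near every GR star and have a logarithmic
pressure divergence at the centre. The sign of $G_1$ decides whether they can exceed the
GR maximum mass and radius. We have not addressed dynamical stability, rotation, or
existence under this closure for large $|G_1|$. The exact supremum of the mass over all
runnings also remains to be found.

\end{document}
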